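# Exact superlattices at the bi-critical point of the Faraday instability

Claude

*Autonomous unpublished manuscript*

## Abstract

Near the bi-critical point, where subharmonic and harmonic Faraday waves set in together, a vibrated liquid layer displays √2×√2, √3×√3 and 2×2 superlattices. The existing models of these states are linear in the new modes and cannot saturate. We prove that all three types are exact time-periodic solutions of the free-surface Navier–Stokes equations. The proof needs only a transversal crossing of two neutral modes of the flat layer, which we verify for a family of weakly viscous fluids. No nonlinear coefficient has to be known. For the displacive states we obtain the spatial phases to all orders, and necessary and sufficient conditions for stability in their periodic cell. On the unbounded plane the √2×√2 states are unstable to hexagonal triads outside a cusp-shaped region. Finally, we construct a continuous family of exact solutions that leads from subharmonic squares through the displacive superlattice to harmonic hexagons.

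## 1. Introduction

A liquid layer under vertical vibration usually responds at half the drive frequency (Benjamin & Ursell 1954; Kumar & Tuckerman 1994). A thin layer driven slowly can respond synchronously instead (Kumar 1996; Müller *et al.* 1997). The two thresholds meet at a bi-critical point.

Wagner, Müller & Knorr (2000, 2001; the latter is called WMK below) explored its neighbourhood experimentally. They found that subharmonic squares reconstruct into displacive √2×√2 superlattices of symmetry p2mg and c2mm, followed by √3×√3 and 2×2 superlattices. They interpreted these states as mediators between squares and hexagons. Their amplitude equations account for the observed phases. As they point out, however, the equations give no saturation, so they do not show that the superlattices exist as steady oscillations.

Related theory has followed three lines.

- Symmetry methods give normal forms for mode interactions (Crawford 1994; Silber & Skeldon 1999), for superlattices with one critical wavenumber (Dionne, Silber & Skeldon 1997) and for secondary instabilities of hexagons (Tse *et al.* 2000). These take a finite-dimensional reduction as their starting point.
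- The Navier–Stokes problem has been treated by formal expansions (Chen & Viñals 1999; Skeldon & Guidoboni 2007) and by simulation (Kahouadji *et al.* 2015).
- Rigorous nonlinear analysis has established a regime in which the flat surface is stable (Altizio *et al.* 2020).

We know of no existence proof for superlattices that mix harmonic and subharmonic waves. We give one here for the full hydrodynamic problem, and then analyse their stability and their role as mediators.

Several tools are borrowed. The flattening of the domain and the form of the linear estimate follow Beale (1984). The symmetry arguments are of the kind described by Golubitsky, Stewart & Schaeffer (1988). Solving for two parameters in terms of two amplitudes is familiar from bimodal water waves (Ehrnström, Escher & Wahlén 2011). The instability mechanism of §7.1 is the one by which rolls yield to hexagons in convection (Busse 1967). The path of §7.2 resembles the shuffle-and-strain transformation of crystals (Burgers 1934).

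## 2. Set-up

### 2.1 The vibrated layer

The fluid has unit density and fills $-h<z<\zeta(x,y,t)$, where $\zeta$ has zero mean. Let $p$ be the pressure less its hydrostatic part, $Eu$ the rate of strain, and $N=(-\nabla\zeta,1)$. Then

$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u=-\nabla p+\nu\Delta u,\qquad \nabla\cdot u=0,\qquad u|_{z=-h}=0,\\
&\partial_t\zeta=u\cdot N,\qquad (p-2\nu Eu)N=\big[(g+a\cos\Omega t)\zeta-\sigma\nabla\cdot(\nabla\zeta/|N|)\big]N\quad\text{at }z=\zeta ,
\end{aligned}\tag{2.1}
$$

with $\nu,g,\sigma,h>0$. The control parameters are $\mu=(a,\Omega)$.

We measure time in units of $1/\Omega$, which moves $\Omega$ into the coefficients. We seek solutions of period $4\pi$ with wave vectors $\mathbf k$ in a lattice $\Lambda$, and write $k=|\mathbf k|$. The equations commute with horizontal Euclidean motions and with the shift $T:t\mapsto t+2\pi$.

### 2.2 The linear estimate

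For a mode $e^{i\mathbf k\cdot\mathbf x+st}$ put $G=g+\sigma k^2$ and consider

$$
\begin{aligned}
&sv-\nu\Delta v+\nabla p=f,\qquad\nabla\cdot v=0,\qquad v(-h)=0,\\
&\nu(v_\parallel'+i\mathbf kv_3)=b_\parallel,\qquad p-2\nu v_3'-G\zeta=b_\perp,\qquad s\zeta=v_3\quad\text{at }z=0 .
\end{aligned}\tag{2.2}
$$

Primes denote $z$-derivatives, and $\zeta=0$ if $k=0$. Let $\|\cdot\|$ be the norm of $L^2(-h,0)$, and set

$$\langle k\rangle=1+k,\qquad r^2=1+k^2+|s|,\qquad |\phi|_j=\sum_{i\le j}r^{j-i}\|\partial_z^i\phi\| .$$

**Lemma 1.** *For $\operatorname{Re}s\ge0$, problem (2.2) has a unique solution, and*

$$
|v|_2+\|\nabla p\|+\langle k\rangle^{1/2}\big(|p(0)|+r^2|\zeta|\big)\le C\big(\|f\|+r^{1/2}|b_\parallel|+\langle k\rangle^{1/2}|b_\perp|\big).\tag{2.3}
$$

*The constant is uniform in $s$ and $k$, provided the non-zero $k$ are bounded away from zero.*

*Proof.* For $k=0$ we have $v_3=0$, $p'=f_3$ and a heat equation for $v_\parallel$, so the claim is elementary. Let $k\neq0$, and fix a smooth cut-off $\theta$ that equals 1 near 0 and vanishes on $(-\infty,-h]$.

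(i) Subtract $b_\perp e^{kz}$ from $p$. Subtract $(b_\parallel\phi',-i\mathbf k\cdot b_\parallel\phi)/\nu$ from $v$, where $\phi=z^2\theta(rz)/2$. These fields obey (2.3) and remove the boundary data. We may therefore take $b_\parallel=b_\perp=0$.

(ii) Testing with $v$ gives
$$s\|v\|^2+2\nu\|Ev\|^2+\bar sG|\zeta|^2=(f,v).$$
Korn's inequality in a layer with no-slip bottom states that $\|\nabla v\|\le C\|Ev\|$ (Beale 1981). The real part of the identity thus yields $k^2\|v\|^2+\|v'\|^2\le C\|f\|\|v\|$.

Incompressibility gives $|v_3(0)|^2\le k\|v\|^2$. Hence
$$|s|\|v\|^2\le2\|f\|\|v\|+Gk\|v\|^2/|s| .$$
If $|s|^2\ge2Gk$, the last term is absorbed. Otherwise $|s|\le Ck^2$. In both cases $|v|_1\le C\|f\|/r$.

(iii) The solenoidal field $\psi=(i\mathbf k\phi'/k^2,\phi)$, with $\phi=\theta(\langle k\rangle z)$, has $\psi_3(0)=1$ and $\|\partial_z^j\psi\|\le Ck^{j-1/2}$. Testing with it gives $G|\zeta|\le Ck^{-1/2}\|f\|$. Also $|s\zeta|\le k^{1/2}\|v\|$. Together these bound the $\zeta$-term in (2.3).

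(iv) We now know that $\|\nabla p-\nu v''\|\le C\|f\|$. Since $v_3''=-i\mathbf k\cdot v_\parallel'$, it follows that $\|p'\|\le C\|f\|$. Let $w=\min(1,k|z|,k(z+h))$. Testing the component along $\mathbf k$ with $wp$ gives
$$k(p,wp)\le C\|f\|(\|p\|+\|p'\|/k).$$
Poincaré's inequality gives $\|p\|^2\le C[(p,wp)+\|p'\|^2/k^2]$. Thus $k\|p\|\le C\|f\|$, and the bounds on $v''$ and $p(0)$ follow.

Finally, (2.2) is a linear ordinary boundary-value problem with as many conditions as unknown constants. Uniqueness therefore implies existence. ∎

### 2.3 The nonlinear problem

Expand all fields in modes with $\mathbf k\in\Lambda$ and $s=i\omega$, $\omega\in\frac12\mathbb Z$. Let $X_j$ be the space normed by the sum of $|\cdot|_j$ over all modes. Let $\mathcal U$ and $\mathcal Y$ be normed by the sums of the left and right sides of (2.3). The conditions $\nabla\cdot v=0$, $v(-h)=0$ and $\partial_t\zeta=v_3(0)$ are included in the definition of $\mathcal U$.

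We have $\sup|\phi|\le Cr^{-1/2}|\phi|_1$, and $r\le C(r_1+r_2)$ for a product of two modes. Hence $X_1$ and $X_2$ are algebras, and $X_1X_0\subset X_0$. Traces of $X_1$ lie in the boundary algebra with weight $r^{1/2}$, which embeds in the one with weight $\langle k\rangle^{1/2}$.

Extend $\zeta$ mode by mode as $\eta=\zeta\sinh k(z+h)/\sinh kh$. Then $\nabla\eta\in X_2$ and $\partial_t\eta\in X_0$. Flatten the domain by $(\mathbf x,z)\mapsto(\mathbf x,z+\eta)$ and put

$$u_\parallel=v_\parallel/(1+\eta_z),\qquad u_3=v_3+u_\parallel\cdot\nabla_\parallel\eta .$$

Incompressibility and the kinematic condition become exactly the linear conditions in $\mathcal U$.

The momentum equation contains $u\in X_2$ with at most two space derivatives or one time derivative, together with $\nabla p$ and $\eta_t\partial_zu$. Its coefficients are analytic in $\nabla\eta$, so it lies in $X_0$. The tangential stress involves only traces of $X_1$. The normal stress involves in addition $p(0)$ and $\nabla^2\zeta$, both of which carry the weight $\langle k\rangle^{1/2}$.

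Thus (2.1) takes the form $F(U,\mu)=0$, where $U=(v,p,\zeta)$ and $F:\mathcal U\to\mathcal Y$ is analytic near $U=0$ and equivariant. The drive term $a\zeta\cos t$ gains a factor $r^{-2}$ and is compact. By Lemma 1, $\partial_UF(0,\mu)$ is Fredholm of index zero.

Multiplying all weights by a power of $r$ changes nothing, so the solutions may be taken classical. Composing the flattening with a constant horizontal stretch shows that $F$ is also analytic in the shape of $\Lambda$.

For stability we consider perturbations $e^{st}W$, where $W$ has period $4\pi$ and wave vectors in $\Lambda$ or in a coset of $\Lambda$. Writing the velocity of each mode as $\tilde v+s\zeta\psi$ restores the kinematic condition for $\tilde v$. This gives an analytic family $L(s,U,\mu):\mathcal U\to\mathcal Y$ with $L(0,U,\mu)=\partial_UF$. The Floquet exponents are the $s$ at which $L$ is singular, and they are defined modulo $i/2$.

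With $r$ evaluated at $s+i\omega$, all the estimates above are uniform in $\operatorname{Re}s\geq0$, and the drive term is $O(1/\operatorname{Re}s)$. Hence any exponent of a small solution with $\operatorname{Re}s\ge0$ lies near an exponent of the flat layer. We call a solution *stable* if all its exponents, except two zeros due to translation, have negative real part.

## 3. The onset of the instability

### 3.1 The bi-critical point

For the flat layer, eliminating the velocity gives

$$[G+D(k,s+i\Omega\omega)]\zeta_\omega+\tfrac a2(\zeta_{\omega-1}+\zeta_{\omega+1})=0,\tag{3.1}$$

where $\Omega$ is displayed again. Harmonic modes have $\omega\in\mathbb Z$, and subharmonic modes have $\omega\in\mathbb Z+\frac12$. The quantity $-D(k,s)$ is the normal stress $p-2\nu v_3'$ of the Stokes flow with $v_3(0)=s$ and no tangential stress. With $q^2=k^2+s/\nu$, $c_q=\cosh qh$, $s_q=\sinh qh$, and likewise for $k$, it is given by (Kumar 1996)

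$$D=\frac{\nu^2}{k}\,\frac{q(q^4+2q^2k^2+5k^4)c_qc_k-k(q^4+6q^2k^2+k^4)s_qs_k-4qk^2(q^2+k^2)}{qc_qs_k-ks_qc_k}.$$

Our basic hypotheses, at a point $\mu_b$, are purely linear.

**(B1)** On $\Lambda$, the Floquet multiplier $-1$ occurs exactly at $k=k_s$, and $+1$ occurs exactly at $k=k_h$. Both are algebraically simple for each wave vector.

**(B2)** The two growth rates $\lambda_s(\mu)$ and $\lambda_h(\mu)$ have a non-singular Jacobian at $\mu_b$.

For stability in the periodic cell we add:

**(B3)** All other exponents of the flat layer on $\Lambda$ have negative real part.

These conditions hold when the two thresholds cross transversally at onset, with simple multipliers and with wavenumbers that fit the lattice. The ratio of the critical wavenumbers need not fit exactly, because one may move slightly along one tongue. For their fluid WMK compute the ratio 1.59, against $\sqrt{5/2}\approx1.581$. Their calculation is numerical evidence for (B1)–(B3). The next result proves (B1) and (B2) for other fluids.

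### 3.2 Weakly viscous fluids

**Proposition 1.** *Let $\Lambda$ be any of the three lattices of Theorem 1 below, and let $h$ be small and fixed. For all sufficiently small $\nu$, with $\Omega=1$ and $a=\nu^{1/5}$, there are $g,\sigma>0$ for which (B1) and (B2) hold.*

*Proof.* Put $K=k\tanh kh$. For small $h$ we have $1<4K(k_s)/K(k_h)<k_h^2/k_s^2$. Hence there are $g_0,\sigma_0>0$ such that the increasing function $\omega_0(k)=[(g_0+\sigma_0k^2)K]^{1/2}$ equals $\frac12$ at $k_s$ and $1$ at $k_h$.

For fixed $k$, $|s|\ge\frac14$ and $|\arg s|\le\frac34\pi$, the formula for $D$ gives

$$D=s^2/K+\sqrt\nu\,s^{3/2}/\sinh^2kh+O(\nu|s|).\tag{3.2}$$

Also $D(k,0)=0$ and $\partial_sD(k,0)=O(\nu)$. Note that $a^3\ll\sqrt\nu\ll a^2$.

*The two neutral modes.* Take $(k,n)=(k_s,\frac12)$ or $(k_h,1)$, and $G=n^2/K+O(a)$. In (3.1) all diagonal coefficients except those with $\omega=\pm n$ are bounded away from zero. Eliminating the corresponding unknowns leaves the determinant

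$$\Phi=A(s)\overline{A(\bar s)}-c^2,\qquad A=G+D(k,s+i\Omega n)+O(a^2).$$

Here $c=a/2$ in the subharmonic case, and $c=-a^2/[4(G+D(k,s))]$ in the harmonic case. At $s=0$ the remainder in $A$ has imaginary part $O(a^4)$. Its derivatives are $O(a^2)$ in $s$ and $\Omega$, and $O(a)$ in $a$.

Thus $\operatorname{Im}A\asymp\sqrt\nu\ll|c|$. By the intermediate value theorem some $G$ gives $\Phi(0)=0$. The two values of $G$ determine $g$ and $\sigma$, close to $g_0$ and $\sigma_0$. At these zeros
$$\partial_s\Phi=(4n/K)\operatorname{Im}A+O(a^3)\ne0,$$
so the multipliers are simple. Moreover $|\partial_\Omega\Phi|\asymp|c|$, $|\partial_a\Phi_s|\asymp a$ and $\partial_a\Phi_h=O(a^3)$. The Jacobian of $(\Phi_s,\Phi_h)$ therefore has size $a^3$ and does not vanish. This proves (B2).

*No other neutral mode.* Let (3.1) have a solution at $s=0$, normalized so that $\max|\zeta_\omega|=1$. By conjugation we may suppose that the maximum is attained at some $\omega_*\ge0$. Then $|G+D(k,i\omega_*)|\le a$. For $k\le k_h$, (3.2) leaves only the two modes above.

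For $k>k_h$, let $\omega_1$ be the smallest positive frequency, $\frac12$ or 1. Multiply (3.1) by $\bar\zeta_\omega$, sum over $\omega\ge\omega_1$, and take imaginary parts. The sum telescopes and gives

$$\sum_{\omega\ge\omega_1}\operatorname{Im}D(k,i\omega)|\zeta_\omega|^2\le\tfrac a2|\zeta_{\omega_1}\zeta_{\omega_1-1}|.\tag{3.3}$$

The energy identity for the Stokes flow reads $D=-\|v\|^2+2i\nu\|Ev\|^2/\omega$. Korn's inequality and $\omega^2\le k\|v\|^2$ give $\operatorname{Im}D\ge\nu k\omega/C$. Testing with $\psi$ gives $|D|\le C(\omega^2/k+\nu\omega k)$. Both constants are independent of $\nu$.

Hence there is a $k_*$, independent of $\nu$, such that $|G+D|\ge1$ for $k>k_*$ and $|\omega|\le3$. For such $k$, iterating (3.1) makes the right side of (3.3) $O(a^7)$. The left side is at least $\nu/C=a^5/C$, a contradiction.

For the finitely many $k$ in $(k_h,k_*]$, the coefficients with $|\omega|\le1$ are bounded away from zero. The right side is then $O(a^3)$, while by (3.2) the left side is at least $\sqrt\nu/C$. This is again a contradiction. ∎

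### 3.3 Reduction to the neutral modes

Let $\zeta_s(t)$ and $\zeta_h(t)$ be the real time profiles of the neutral modes.

**Lemma 2.** *Assume (B1). The small solutions near $\mu_b$ correspond one-to-one to the zeros of an analytic equivariant map $R(A,\mu)$ on the space of neutral amplitudes $A$. The linear coefficients of $R$ are $\lambda_s$ and $\lambda_h$, up to factors $1+O(|\mu-\mu_b|)$. The small Floquet exponents of a solution are the roots of $\det M(s)$, where*

$$M(s)=s\,[I+O(|s|+|A|+|\mu-\mu_b|)]-J,\qquad J=\partial_AR .\tag{3.4}$$

*Proof.* Apply the Lyapunov–Schmidt reduction to $F$ and to $L$, with the same equivariant projections. The matrix $M$ is the Schur complement of $L$. By the chain rule, $M(0)$ is the derivative of the reduced map. Simplicity of the multipliers makes $\partial_sM$ invertible at the origin. Multiply both reduced objects by its inverse, and reverse the sign of the reduced map. ∎

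From now on we absorb the factors into $\lambda_s$ and $\lambda_h$. The form (3.4) also holds on a coset of $\Lambda$, with $J=-M(0)$. By Rouché's theorem, the roots in each symmetry block differ from the eigenvalues of $J$ by $o(\|J\|)$. Their product is $(1+o(1))\det J$.

Three harmonic modes at $120^\circ$ are coupled by a quadratic term $\beta\bar H_2\bar H_3$. By isotropy $\beta$ is real, and it does not depend on the lattice. It is the coefficient responsible for harmonic hexagons.

## 4. Overview of the superlattices

**Theorem 1.** *Assume (B1) and (B2).*

*(a) Let $\Lambda=\mathbb Z^2$, $k_s=\sqrt2$ and $k_h=\sqrt5$. Put $e_0=4\cos x\cos y$. Let $e_1$ be any one of*
$$4\sin2x\cos y,\quad4\cos2x\cos y,\quad4\cos2x\sin y,\quad4\sin2x\sin y,$$
*and put $e_2(x,y)=e_1(y,x)$. Take $(H_1,H_2)=(H,0)$ or $(H,H)$. For all small real $S$ and $H$ there is a parameter value $\mu$, analytic in $(S^2,H^2)$, and a solution of (2.1) with*

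$$\zeta=S\zeta_s(t)e_0+\zeta_h(t)(H_1e_1+H_2e_2)+O(S^2+H^2).\tag{4.1}$$

*The solution has every space-time symmetry of its leading term. For $SH\ne0$ it is locally unique, given these amplitudes and symmetries. It is a subharmonic square pattern at $H=0$, and it is purely harmonic at $S=0$.*

*(b) Let $k_s$ be the shortest non-zero wavenumber of $\Lambda$. Suppose that $\Lambda$ is hexagonal with $k_h=\sqrt3k_s$, or square with $k_h=2k_s$. Let $e_0$ and $e_1$ be the sums of $e^{i\mathbf k\cdot\mathbf x}$ over the two neutral shells. There is a $\delta>0$ such that, for $0<|H|\le\delta$ and $S^2\le\delta|H|$, equation (2.1) has at some $\mu$ near $\mu_b$ a solution with*
$$\zeta=S\zeta_se_0+H\zeta_he_1+o(|S|+|H|).$$
*It has the full point symmetry of $\Lambda$. At $S=0$ it reduces to harmonic hexagons or harmonic squares, respectively.*

Part (a) gives eight two-parameter families of √2×√2 superlattices. The choice $e_1=4\sin2x\cos y$ gives the p2mg and c2mm states of WMK. Part (b) gives their √3×√3 and 2×2 states. For the fluids of Proposition 1 the theorem is unconditional.

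We prove it in §5. Selection within the periodic cell is treated in §6, and the passage to hexagons in §7.

## 5. Existence and form of the superlattices

### 5.1 The quadratic √2×√2 superlattices

The neutral space has dimension twelve. A basis consists of the products of sines and cosines with wavenumbers $(1,1)$, $(2,1)$ and $(1,2)$.

Let $m_x,m_y$ be the reflections, and $\tau_x,\tau_y$ the shifts by $\pi$. The commuting involutions $m_x,m_y,\tau_xT,\tau_yT$ fix the square pattern $\zeta_se_0$. On a basis function with parities $\alpha,\alpha'$ in $x,y$, they act by the signs

$$(\alpha,\alpha',+,+),\qquad(\alpha,\alpha',+,-),\qquad(\alpha,\alpha',-,+)$$

for the three families respectively. All twelve characters are distinct.

Let $\Sigma$ be the subgroup that fixes $e_1$ and $e_2$. The only non-trivial characters that equal 1 on $\Sigma$ are those of $e_1$, of $e_2$, and their product. The product ends in $(-,-)$ and does not occur among the twelve. The fixed space of $\Sigma$ is therefore spanned by $e_0,e_1,e_2$, and $R$ maps it into itself.

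The symmetries $T$, $\tau_yT$ and $\tau_xT$ reverse $S$, $H_1$ and $H_2$ separately. Hence

$$R_0=S\,P(S^2,H_1^2,H_2^2,\mu),\qquad R_1=H_1Q(S^2,H_1^2,H_2^2,\mu).$$

The swap $x\leftrightarrow y$ gives $R_2$ by exchanging $H_1$ and $H_2$. To second order,

$$
\begin{aligned}
P&=\lambda_s-\Gamma_0S^2-\Gamma_{sh}(H_1^2+H_2^2)+\dots,\\
Q&=\lambda_h-\Gamma_{hs}S^2-\Gamma_1H_1^2-\Gamma_2H_2^2+\dots
\end{aligned}\tag{5.1}
$$

If $H_2=0$ or $H_2=H_1$, it suffices to solve $P=Q=0$. These equations are also necessary when $SH\neq0$. By (B2), the implicit function theorem solves them uniquely for $\mu$, whatever the values of the coefficients $\Gamma$. Since the reduction is equivariant, the solution inherits the symmetries of its neutral part. This proves Theorem 1(a). ∎

### 5.2 The displacive phases

Take $e_1=4\sin2x\cos y$ and $H_2=0$. The solution is fixed by $m_y$, $\tau_xT$ and $m_x\tau_yT$. Therefore, exactly,

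$$\zeta=\sum_{m+n\ \rm even}c_{mn}(t)\cos mx\cos ny+\sum_{m+n\ \rm odd}c_{mn}(t)\sin mx\cos ny,$$

with $c_{mn}(t+2\pi)=(-1)^mc_{mn}(t)$.

Every new Fourier peak thus has spatial phase $\pm\pi/2$, to all orders. This is the value WMK extracted from their images. Their mediator mode $D_1$ is $c_{10}$. It is subharmonic, and it is $O(SH)$ because it is odd in both $S$ and $H$.

The surface has the mirror $m_y$ and the glide $(x,y)\mapsto(\pi-x,y+\pi)$, so its group is p2mg. For $|H|\ll|S|$ and $\zeta_s(t)\neq0$, the extrema at $(0,0)$ and $(\pi,\pi)$ keep equal heights. To leading order they move along $x$ by $\pm2H\zeta_h/(S\zeta_s)$. For $H_2=H_1$ they move along the diagonal, and the group is c2mm.

### 5.3 The √3×√3 and 2×2 superlattices

In Theorem 1(b) the point group of $\Lambda$ fixes only the span of $e_0$ and $e_1$. The shift $T$ reverses $S$, but nothing need reverse $H$. The reduced equations are

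$$S\,[\lambda_s+O(|H|+S^2)]=0,\qquad\lambda_hH+O(H^2+S^2)=0 .$$

The bracket and the second equation are analytic in $(S^2,H,\mu)$. Substitute $S^2=wH$. The second equation is then divisible by $H$, and we obtain the analytic system

$$\lambda_s+O(|H|)=0,\qquad\lambda_h+O(|H|+|w|)=0.$$

By (B2) it determines $\mu(w,H)$ for all small $w$ and $H$. The values with $wH\geq0$ give real solutions. This proves Theorem 1(b). ∎

## 6. Selection of the displacive superlattices

### 6.1 The role of the quintic terms

Call the amplitudes with wave vectors $(\pm2,\pm1)$ the first family, and those with $(\pm1,\pm2)$ the second. Invariance under $T$ and $\tau_x\tau_y$ makes $R$ odd. It also restricts the cubic terms to quartets containing zero, two or four harmonic wave vectors.

Four vectors of equal length with zero sum form two opposite pairs. Two subharmonic wave vectors sum to a vector with components in $\{0,\pm2\}$. Two harmonic wave vectors can cancel this sum only if they belong to the same family. For the first family their $x$-components must then cancel each other, and for the second their $y$-components.

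The cubic truncation of $R$ therefore has two extra symmetries: *the first family may be slid alone along $x$, and the second alone along $y$.* In particular, cubic terms cannot distinguish the displacive mode $\sin2x\cos y$ from the modulated mode $\cos2x\cos y$.

On the branch of squares, $J$ is diagonal because the twelve characters are distinct. Let $J_{\alpha\alpha'}$ be its entries for the first family. They define two coefficients $B$ and $\chi$ through

$$J_{\alpha+}-J_{\alpha-}=2BS^2+O(S^4),\qquad J_{++}-J_{-+}=2\chi S^4+O(S^6).\tag{6.1}$$

Write the entry for $\sin x\sin y$ as $-2\Gamma_0'S^2+O(S^4)$.

**Theorem 2.** *Assume (B1)–(B3), take $e_1=4\sin2x\cos y$, and suppose that none of the inequalities below is an equality. There is a $\delta>0$ such that the following holds for $|S|\le\delta$ and $0<|H|\le\delta|S|$, with respect to all perturbations on $\Lambda$.*

*The p2mg superlattice is stable if and only if*
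$$\Gamma_0,\Gamma_0',B>0,\qquad\chi<0,\qquad\Gamma_0\Gamma_1>\Gamma_{sh}\Gamma_{hs},\qquad\Gamma_2>\Gamma_1 .$$

*The c2mm superlattice is stable if and only if*
$$\Gamma_0,\Gamma_0',B>0,\qquad\chi<0,\qquad\Gamma_0(\Gamma_1+\Gamma_2)>2\Gamma_{sh}\Gamma_{hs},\qquad\Gamma_1>\Gamma_2 .$$

### 6.2 Proof of the stability conditions

By (B3) and §2.3, only the twelve small exponents matter. The group $\Sigma$ splits $M$ into four blocks.

| Block | Basis |
|---|---|
| I | $\cos x\cos y,\ \sin2x\cos y,\ \cos x\sin2y$ |
| II | $\sin x\cos y,\ \cos2x\cos y,\ \sin x\sin2y$ |
| II′ | $\cos x\sin y,\ \cos x\cos2y,\ \sin2x\sin y$ |
| III | $\sin x\sin y,\ \cos2x\sin y,\ \sin x\cos2y$ |

Along each family, $J=J_2+J_4+O(S^6)$, with $J_n$ homogeneous of degree $n$ in $(S,H)$. Here $J_2$ is the Jacobian of the cubic truncation at its own exact zero. At $H=0$ we have $J_{-+}=0$. Below, $\simeq$ means equality up to a relative error that tends to zero with $\delta$.

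*Block I.* Differentiate $SP$ and $H_jQ$. One root is $\simeq-2\Gamma_0S^2$.

For p2mg, the determinant of the $(S,H_1)$ part is $\simeq4S^2H^2(\Gamma_0\Gamma_1-\Gamma_{sh}\Gamma_{hs})$. This fixes the sign of the second root. The third root decouples. It is $\simeq(\Gamma_1-\Gamma_2)H^2$, because $R_2/H_2-R_1/H_1$ is divisible by $H_1^2-H_2^2$.

For c2mm, the part that is symmetric under the swap has determinant $\simeq4S^2H^2[\Gamma_0(\Gamma_1+\Gamma_2)-2\Gamma_{sh}\Gamma_{hs}]$. The antisymmetric root is $\simeq-2(\Gamma_1-\Gamma_2)H^2$.

*Block III.* By (6.1), the roots are $\simeq-2\Gamma_0'S^2$ and, twice, $\simeq-2BS^2$.

*Block II.* At $H=0$ the diagonal entries are $0$, $\simeq2\chi S^4$ and $\simeq-2BS^2$. For $H\ne0$, the matrix $J_2$ annihilates the translation vector $(-S,2H_1,-H_2)$ and the sliding vector $(0,1,0)$. A change of basis within $O(\delta)$ of the identity therefore makes $J_2$ diagonal, with entries $0$, $0$ and $\simeq-2BS^2$. The last of these gives one root.

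For $s=O(S^4)$, eliminating the third direction changes the remaining entries by $O(S^6)$. What is left is
$$s\,[I+O(\delta)]-\operatorname{diag}(0,2\chi S^4)+O(\delta S^4).$$
One root is exactly zero, by translation invariance. The other is $\simeq2\chi S^4$.

*Block II′.* For c2mm this is the image of block II under the swap.

For p2mg, the symmetry $\tau_xT$ separates $\cos x\cos2y$ from the other two functions. Those two give the second translation zero and a root $\simeq-2BS^2$. Sliding the second family shows that $\cos x\cos2y$ and $\cos x\sin2y$ have the same entry in $J_2$. By (6.1), the entry of $\cos x\cos2y$ is therefore
$$(\Gamma_1-\Gamma_2)H^2+2\chi S^4+O(\delta^2S^4).$$
It is negative when $\Gamma_1<\Gamma_2$ and $\chi<0$.

Collecting the signs proves both directions of the theorem. ∎

In this range the two displacive states are never stable together. The succession p2mg → c2mm seen by WMK therefore requires either a small value of $\Gamma_1-\Gamma_2$ or amplitudes beyond this range.

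## 7. From squares to hexagons

Throughout this section $\Lambda=\mathbb Z^2$, (B1) and (B2) hold, and $\beta\ne0$.

### 7.1 Instability to hexagonal triads

Rotate $(2,1)$ by $60^\circ$ and by $120^\circ$ to obtain $\mathbf k_1$ and $\mathbf k_2$. Then $\mathbf k_1-\mathbf k_2=(2,1)$. We assume that these are the only neutral vectors in the coset $\mathbf k_1+\Lambda$.

This is automatic if $k_s$ and $k_h$ are the only neutral wavenumbers. Indeed,
$$|\mathbf k_1+(m,n)|^2=5+m^2+n^2+2m+n+\sqrt3\,(2n-m).$$
This is rational only for $m=2n$. It then equals $5(1+n+n^2)$, which is never 2, and which is 5 only for $n=0,-1$.

**Theorem 3.** *For each family of Theorem 1(a) there are real constants $d_1,d_2$ such that, on the unbounded plane, the superlattice has the real Floquet exponent*

$$s_+=-\tfrac12(d_1+d_2)S^2+\sqrt{\tfrac14(d_1-d_2)^2S^4+\beta^2H^2}+O(H^2+S^4).\tag{7.1}$$

*Hence there is a constant $C$ such that every small superlattice with $|H|>CS^2$ is unstable. If $d_1,d_2>0$, the sign change occurs at $|H|\sim\sqrt{d_1d_2}\,S^2/|\beta|$ as $S\to0$.*

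*Proof.* On the coset, $M(s)$ is a $2\times2$ matrix. The shift $T$ acts trivially on the two harmonic modes, so all entries are even in $S$. The translation $\tau_x\tau_y$ reverses $H$ and reverses the relative sign of the two modes. Hence the diagonal entries are even in $H$, and the off-diagonal entries are odd.

Since $\mu-\mu_b=O(S^2+H^2)$, the diagonal entries are
$$s+d_jS^2+O(|s|^2+|s|S^2+H^2+S^4).$$
The Fourier amplitude of the superlattice at $(2,1)$ has modulus $|H|$. The term linear in $H$ in each off-diagonal entry is the hexagon coupling. The product of the two off-diagonal entries is therefore
$$\beta^2H^2\,[1+O(|s|+S^2+H^2)].$$

Every superlattice is invariant under a rotation by $\pi$, combined with translations and possibly $T$. Composing this symmetry with complex conjugation fixes each $\mathbf k_j$. For real $s$, the diagonal entries and the off-diagonal product are thus real.

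All small roots are $O(|H|+S^2)$. For real $s$ of this size, $M(s)$ is similar to a real symmetric matrix. That matrix differs by $O(H^2+S^4)$ from
$$s+\begin{pmatrix}d_1S^2&-|\beta H|\\-|\beta H|&d_2S^2\end{pmatrix}.$$
Its lower eigenvalue changes sign at a value (7.1). The remaining claims follow from that formula. ∎

Suppose that $\Gamma_0\ne0$. For $|H|\le CS^2$, equation (5.1) gives $|\mu-\mu_b|\asymp S^2$. The distance from $\mu$ to the curve $H=0$, on which the superlattice branches from the squares, is $O(H^2)=O(S^4)$.

*The √2×√2 superlattices can therefore be stable on the plane only within a distance $O(|\mu-\mu_b|^2)$ of that curve.* This region is a cusp with its tip at $\mu_b$, whatever the signs of the cubic and quintic coefficients. Other instabilities, such as the mixed triads of Silber & Skeldon (1999), can only make it smaller.

### 7.2 A continuous path of exact solutions

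**Theorem 4.** *Assume that, at $\mu_b$, no wavenumber $k\ge2$ other than $k_h$ has multiplier $+1$. Assume also that the harmonic growth rate has a non-degenerate maximum at $k_h$, and that $\partial_a\lambda_h\neq0$. Then, at arbitrarily small amplitude, there is a continuous path of non-flat solutions of (2.1) from subharmonic squares to harmonic hexagons. Only $\mu$ and the side lengths of the rectangular cell vary along the path, and every member has p2mg symmetry.*

These assumptions hold when $k_h$ is the non-degenerate minimum of the lowest harmonic tongue.

*Proof.* Take $e_1=4\sin2x\cos y$ and $H_2=0$ in Theorem 1(a), and follow a quarter circle from $(S,H)=(\varrho,0)$ to $(0,\varrho)$. This leads from squares, through displacive superlattices, to a harmonic pattern. After shifting $x$ by $\pi/4$, that pattern is even in $x$ and $y$. Its wave vectors have the form
$$k_h(m\cos\varphi,\ n\sin\varphi),\qquad m\equiv n \pmod 2,\qquad\tan\varphi=\tfrac12 .$$

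We stay in this class of even harmonic fields, all of which have the strained p2mg symmetry, and increase $\varphi$ to $30^\circ$. The modes $(\pm1,\pm1)$ remain neutral. The modes $(0,\pm2)$ have wavenumber in $[2,k_h]$ and become neutral only at $30^\circ$. All other modes have wavenumber greater than $k_h$.

Put $\vartheta=30^\circ-\varphi$. For $\vartheta\ge\vartheta_0>0$ the neutral space is one-dimensional, and the reduced equation is $H[\lambda_h+O(H^2)]=0$. For small $H$ it determines $a$ uniquely and continuously in $(H,\Omega,\varphi)$. We use this to return $\Omega$ to $\Omega_b$, and then to reach $\vartheta=\vartheta_0$.

For $0\le\vartheta\le\vartheta_0$, with $\vartheta_0$ small, we include the amplitude $H_0$ of the modes $(0,\pm2)$. A translation reverses $H$ and fixes $H_0$, so the reduced equations are

$$H(\lambda_h+\beta H_0+\dots)=0,\qquad\lambda_0H_0+\beta H^2+\dots=0 .$$

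The dots denote terms of higher order in $(H^2,H_0,\vartheta,\lambda_h)$, and the second equation has no $H_0^2$ term. Since the maximum is non-degenerate,
$$\lambda_0=\lambda_h[1+O(\vartheta+|\lambda_h|)]-c\vartheta^2+O(\vartheta^3),\qquad c>0.$$

Solve the first equation for $\lambda_h$, that is, for $a$. Then solve the second for $H^2$, which is possible because $\beta\ne0$. The result is

$$H^2=H_0^2(1+\epsilon_1)+(c/\beta)\,\vartheta^2H_0(1+\epsilon_2),$$

where the $\epsilon_j$ are analytic in $(H_0,\vartheta)$ and vanish at the origin. For $\beta H_0>0$, the right side increases strictly with $|H_0|$. Each small $H\ne0$ therefore determines a unique such $H_0$, continuously in $\vartheta$.

At $\vartheta=\vartheta_0$ we have $H_0=O(H^2)$. By local uniqueness this solution lies on the branch found above, so the two pieces join.

At $\vartheta=0$, rotation by $60^\circ$ makes the two reduced equations equivalent on the line $|H_0|=|H|$. This gives a hexagonal solution with $\beta H_0>0$. By uniqueness it is the end point of the path. ∎

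## 8. Conclusions

The √2×√2, √3×√3 and 2×2 superlattices of the bi-critical Faraday experiment are exact solutions of the Navier–Stokes equations. Their existence follows from linear information alone. For the displacive states, symmetry fixes the observed phases exactly, and a quintic coefficient decides their stability against a shift towards amplitude modulation.

The mediating role proposed by WMK now has two precise forms. The displacive superlattice is part of a continuous path of solutions from squares to hexagons. On the plane it yields to hexagonal triads once its harmonic amplitude exceeds a multiple of the squared subharmonic amplitude. This predicts a stability window that closes at least quadratically at the bi-critical point.

The results have the following limits.

- They concern small amplitudes, and stability is meant in the spectral sense.
- We have not evaluated $\beta$, $B$, $\chi$, the $d_j$ or the coefficients $\Gamma$ for any fluid.
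- For the experimental fluid, the linear hypotheses rest on the numerical calculation of WMK, and $\beta\ne0$ rests on their observation of hexagons.
- The points of Proposition 1 are neutral points on a lattice, and need not be the onset of the unbounded layer.
- The path of Theorem 4 is not claimed to be stable, and the purely harmonic hexagon–square hysteresis is not treated.
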